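\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\kb}{{\bar k}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Highest weights for pseudo-reductive groups]{A short proof of the highest weight theorem for pseudo-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bate and Stewart classified the simple modules of a pseudo-split pseudo-reductive group, described their restrictions to a Levi subgroup and gave a formula for their dimensions. We give a short proof of all three statements. It uses restriction of scalars from the algebraic closure and the vanishing of one matrix coefficient.
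\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ with algebraic closure $\kb$, and a smooth connected affine $k$-group $G$. Over $\kb$, the unipotent radical $\RR_u(G_\kb)$ acts trivially on simple modules, so Chevalley's highest weight theory for reductive groups lists them all. When $k$ is imperfect this radical need not be defined over $k$. The study of simple $G$-modules then reduces only to the case where $G$ is \emph{pseudo-reductive}, meaning that it has no non-trivial smooth connected unipotent normal $k$-subgroup.

A pseudo-reductive group is \emph{pseudo-split} if it has a split maximal torus $T$. Conrad, Gabber and Prasad showed that $T$ then lies in a \emph{Levi subgroup}: a connected reductive $k$-subgroup $M$ with $G_\kb=M_\kb\ltimes\RR_u(G_\kb)$ \cite[Thm.~3.4.6]{CGP15}. Choose positive roots for $(M,T)$, and write $X(T)_+$ for the dominant weights and $L_M(\lambda)$ for the simple $M$-module of highest weight $\lambda$. Our subject is the following theorem of Bate and Stewart \cite[Thm.~1.2]{BS22}. They state it for pseudo-reductive $G$, a hypothesis that we shall not need.

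\begin{theorem}[Bate--Stewart]\label{main}
Let $G$ be a smooth connected affine $k$-group with a split maximal torus $T$ and a Levi subgroup $M\supseteq T$. Let $C=Z_G(T)$ be the Cartan subgroup containing $T$.
\begin{enumerate}
\item There is a bijection $\lambda\mapsto L_G(\lambda)$ from $X(T)_+$ to the set of isomorphism classes of simple $G$-modules.
\item As an $M$-module, $L_G(\lambda)$ is a direct sum of copies of $L_M(\lambda)$.
\item $\dim L_G(\lambda)=\dim L_M(\lambda)\cdot\dim L_C(\lambda)$.
\end{enumerate}
\end{theorem}

Here $L_C(\lambda)$ is the unique simple $C$-module on which $T$ acts through $\lambda$. It is supplied by (i) and (ii) for the group $C$, which has $T$ as a Levi subgroup.

The proof in \cite[\S\S3--4]{BS22}, the only earlier one known to us, goes through three induced modules,
\[\Ind_M^G L_M(\lambda),\qquad \Ind_B^G L_C(\lambda),\qquad \Ind_M^G H^0_M(\lambda),\]
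where $B$ is a minimal pseudo-parabolic subgroup and $H^0_M(\lambda)$ is a dual Weyl module. Each is shown to have simple socle. The socles are identified using the injectivity of $H^0_M(\lambda)$ in a truncated category of $M$-modules. Part (ii) is then deduced from the projectivity of the Weyl module in that category and a duality argument.

We use none of these modules. Instead we regard the simple $G_\kb$-module $L_M(\lambda)\otimes_k\kb$ as a $G$-module, by forgetting the scalars, and take $L_G(\lambda)$ to be any simple submodule. Part (ii) is immediate from this construction, and (i) takes a few lines (Section~\ref{sec:exist}). For (iii) it remains to see that the highest weight space is simple for $C$, which we do by evaluating a matrix coefficient on the open cell (Section~\ref{sec:dim}). Those two sections contain the whole proof. As by-products, the classification and dimension formula turn out to be independent of the existence of Levi subgroups (Remark~\ref{nolevi}), and we recover the values of $\dim L_C(\lambda)$ found in \cite{BS22} for Weil restrictions of $\Gm$ (Section~\ref{sec:comm}).

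The ingredients have precedents. The closest is in a later paper of Bate and Stewart \cite[Part~II]{BS24}, which builds on the highest weight theory of \cite{BS22}. They locate the simple $G$-modules inside simple modules for a Weil restriction of a reductive group, and show that the latter are semisimple and isotypic for $G$ \cite[Lem.~II.2.2]{BS24}. So the realisation of $L_G(\lambda)$ that we use is essentially theirs. Our contribution is to establish it first and derive Theorem~\ref{main} from it. For commutative groups, simple modules are realised as fields in \cite[\S5]{BS22} and by Brion \cite[\S3]{Bri18}. Summing the translates of a simple submodule is the classical argument from Clifford's theorem and from the theory of change of ground field. Finally, Proposition~\ref{top} is an analogue of a theorem of Smith \cite{Smi82}, and the use of the open cell in its proof is adapted from \cite[II.2.2]{Jan03} and \cite[Prop.~4.3]{BS22}.

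\section{Preliminaries}

This section states the standard facts that we use. None of them is specific to pseudo-reductive groups. Dimensions are over $k$ unless another field is shown.

\subsection{Modules and restriction of scalars}\label{sec:mods}
Let $H$ be an affine algebraic $k$-group. An $H$-module is a $k[H]$-comodule, possibly of infinite dimension. It is the union of its finite-dimensional submodules \cite[I.2.13]{Jan03}. Hence simple modules are finite-dimensional, and every non-zero module has a simple submodule. Call a module a \emph{multiple} of a simple module $S$ if it is a sum of submodules isomorphic to $S$. Such a module, and each of its submodules, is a direct sum of copies of $S$.

An $H_\kb$-module $N$ is also an $H$-module, with the same comodule map
\[N\longrightarrow N\otimes_\kb\kb[H_\kb]=N\otimes_k k[H].\]
This is compatible with homomorphisms and with restriction to $k$-subgroups. The comodule map is $\kb$-linear, so each $a\in\kb^\times$ acts as an automorphism of the $H$-module $N$. The $H_\kb$-submodules of $N$ are exactly the $H$-submodules that are $\kb$-subspaces. If $V$ is an $H$-module, then the $H$-module $V_\kb=V\otimes_k\kb$ is the direct sum of the copies $V\otimes b$ of $V$, where $b$ runs over a $k$-basis of $\kb$.

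\subsection{Split reductive groups}\label{sec:red}
Let $M$ be a connected reductive $k$-group with split maximal torus $T$ and a choice of positive roots. We use the following from \cite[II.2.4, II.2.7, II.2.9]{Jan03}. Each simple $M$-module is isomorphic to $L_M(\lambda)$ for exactly one $\lambda\in X(T)_+$. The weight space $L_M(\lambda)_\lambda$ is a line, and $\lambda-\mu$ is a sum of positive roots for every other weight $\mu$ of $L_M(\lambda)$. The simple $M_\kb$-modules are the $L_M(\lambda)_\kb$.

\subsection{Cartan subgroups and the open cell}\label{sec:cell}
Let $G$ be a smooth connected affine $k$-group with split maximal torus $T$. Centralisers of tori in $G$ are smooth and connected, and $C=Z_G(T)$ satisfies $C_\kb=T_\kb\times\RR_u(C_\kb)$ \cite[12.1]{Bor91}. Thus $T$ is a Levi subgroup of $C$.

For a cocharacter $\gamma$ of $T$, let $U_G(\gamma)$ be the subgroup of points $u$ with $\lim_{t\to0}\gamma(t)u\gamma(t)^{-1}=1$. By \cite[Prop.~2.1.8]{CGP15}, multiplication
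\begin{equation}\label{cell}
U_G(-\gamma)\times Z_G(\gamma)\times U_G(\gamma)\longrightarrow G
\end{equation}
is an open immersion. Since $G_\kb$ is reduced and irreducible, an element of $k[G]$ that vanishes on the $\kb$-points of the image is zero. Call $\gamma$ \emph{regular} if $\langle\alpha,\gamma\rangle\neq0$ for every non-zero weight $\alpha$ of $T$ on $\Lie G$. In that case $Z_G(\gamma)=C$, because $C\subseteq Z_G(\gamma)$ are smooth connected groups with the same Lie algebra.

\section{Existence, uniqueness and restriction to $M$}\label{sec:exist}

Let $G$, $T$, $M$ and $C$ be as in Theorem~\ref{main}. For $\lambda\in X(T)_+$ put
\[N(\lambda):=L_M(\lambda)\otimes_k\kb,\]
with $G_\kb=M_\kb\ltimes\RR_u(G_\kb)$ acting through its projection to $M_\kb$. In any simple $G_\kb$-module, the vectors fixed by the normal unipotent subgroup $\RR_u(G_\kb)$ form a non-zero submodule, so this subgroup acts trivially. By \S\ref{sec:red}, the simple $G_\kb$-modules are therefore exactly the $N(\lambda)$. We view them as $G$-modules, as in \S\ref{sec:mods}.

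The next result gives parts (i) and (ii) of Theorem~\ref{main}.

\begin{theorem}\label{class}
The $G$-module $N(\lambda)$ is a multiple of a simple $G$-module $L_G(\lambda)$, whose restriction to $M$ is a multiple of $L_M(\lambda)$. The $L_G(\lambda)$ are pairwise non-isomorphic and exhaust the simple $G$-modules.
\end{theorem}

\begin{proof}
Choose a simple $G$-submodule $L_G(\lambda)$ of $N(\lambda)$. The sum $\sum_{a\in\kb^\times}aL_G(\lambda)$ is a non-zero $G$-submodule and a $\kb$-subspace, so it equals $N(\lambda)$. Each summand is isomorphic to $L_G(\lambda)$. Hence $N(\lambda)$ is a multiple of $L_G(\lambda)$.

As an $M$-module, $N(\lambda)=L_M(\lambda)\otimes_k\kb$ is a multiple of $L_M(\lambda)$, and therefore so is its submodule $L_G(\lambda)$. In particular, $L_G(\lambda)$ determines $\lambda$.

Now let $V$ be a simple $G$-module. The $G_\kb$-module $V_\kb$ has finite dimension over $\kb$, so it has a simple quotient $N(\lambda)$. The composite $V\to V_\kb\to N(\lambda)$ is a $G$-homomorphism, and it is non-zero because $V$ spans $V_\kb$ over $\kb$. So $V$ embeds in a multiple of $L_G(\lambda)$, and $V\cong L_G(\lambda)$.
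\end{proof}

Our labelling agrees with that of \cite{BS22}, where $L_G(\lambda)$ is the simple $G$-module having $L_M(\lambda)$ as an $M$-quotient.

\section{The dimension formula}\label{sec:dim}

We continue with the same notation. Since $C$ centralises $T$, every weight space of a $G$-module is a $C$-submodule.

\begin{prop}\label{top}
For $\lambda\in X(T)_+$, the $C$-module $L_G(\lambda)_\lambda$ is simple, and so is isomorphic to $L_C(\lambda)$.
\end{prop}

\begin{proof}
Put $V=L_G(\lambda)$. Choose a regular cocharacter $\gamma$ that pairs positively with the positive roots of $M$; one exists because finitely many hyperplanes cannot cover an open Weyl chamber. Grade $V_\kb$ so that $\gamma(t)$ acts by $t^n$ in degree $n$. By Theorem~\ref{class}, $V$ has the same weights as $L_M(\lambda)$. Hence $V_\lambda\neq0$, and $(V_\lambda)_\kb$ is the component of top degree.

Conjugating an operator on $V_\kb$ by $\gamma(t)$ multiplies its component from degree $n$ to degree $m$ by $t^{m-n}$. So, by the definition of $U_G(\pm\gamma)$, the operator $u-1$ strictly raises degrees for $u\in U_G(\gamma)(\kb)$, and $u'-1$ strictly lowers degrees for $u'\in U_G(-\gamma)(\kb)$.

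Let $W$ be a proper $C$-submodule of $V_\lambda$. Choose a non-zero $\varphi\in V^*$ that kills $W$ and all $V_\mu$ with $\mu\neq\lambda$, and extend it $\kb$-linearly to $V_\kb$. Consider the matrix coefficient map
\[V\longrightarrow k[G],\qquad v\longmapsto f_v,\qquad f_v(g)=\varphi(gv).\]
It is a $G$-homomorphism for the action on $k[G]$ by right translation. It is non-zero since $f_v(1)=\varphi(v)$, and so it is injective since $V$ is simple.

Take $w\in W$, $c\in C(\kb)$ and $u,u'$ as above. We have $uw=w$ because $w$ has top degree, and $\varphi\circ u'=\varphi$ because $\varphi$ kills all lower degrees. As $cw\in W_\kb$, we get
\[f_w(u'cu)=\varphi(u'cuw)=\varphi(cw)=0.\]
Thus $f_w$ vanishes on the open cell \eqref{cell}, so $f_w=0$ and $w=0$. This shows that $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Theorem~\ref{class}, $L_G(\lambda)\cong L_M(\lambda)^{\oplus d}$ as $M$-modules for some $d$. Since $L_M(\lambda)_\lambda$ is a line, $d=\dim L_G(\lambda)_\lambda$. By Proposition~\ref{top} this is $\dim L_C(\lambda)$.
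\end{proof}

\begin{remark}\label{nolevi}
Parts (i) and (iii) can be stated and proved without a Levi subgroup. Let $G$ be any smooth connected affine $k$-group with split maximal torus $T$. Take roots and dominant weights from the reductive group $G_\kb/\RR_u(G_\kb)$, and let $N(\lambda)$ be its simple module of highest weight $\lambda$. The first and last paragraphs of the proof of Theorem~\ref{class} apply unchanged. As $N(\lambda)$ is a multiple of $L_G(\lambda)$, the two have the same weights. So $L_G(\lambda)$ determines $\lambda$, and the proof of Proposition~\ref{top} also applies.

For the dimension, write $N(\lambda)=N'\otimes_E\kb$ with $E/k$ finite and $N'$ a $G_E$-module. Then $N'$ is a $G$-submodule of $N(\lambda)$, so $N'\cong L_G(\lambda)^{\oplus m}$ for some finite $m\geq1$. Comparing dimensions of the modules and of their $\lambda$-weight spaces gives
\[m\dim L_G(\lambda)=[E:k]\dim_\kb N(\lambda),\qquad m\dim L_C(\lambda)=[E:k].\]
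Hence $\dim L_G(\lambda)=\dim_\kb N(\lambda)\cdot\dim L_C(\lambda)$.
\end{remark}

\section{On Weil restrictions of the multiplicative group}\label{sec:comm}

The same construction computes the factor $\dim L_C(\lambda)$ in the cases treated in \cite[Thms.~1.3 and~5.8]{BS22}. Let $k_1,\dots,k_n\subseteq\kb$ be finite purely inseparable extensions of $k$. Let $C=\prod_i\R_{k_i/k}(\Gm)$, where $\R_{k_i/k}$ denotes Weil restriction, and let $T=\Gm^n$ be its canonical split maximal torus.

\begin{theorem}[Bate--Stewart]
Let $\lambda=(\lambda_1,\dots,\lambda_n)\in\Z^n=X(T)$, and let $K$ be the field generated over $k$ by the elements $x^{\lambda_i}$, for $1\leq i\leq n$ and $x\in k_i^\times$. Then $\dim L_C(\lambda)=[K:k]$.
\end{theorem}

\begin{proof}
If $k$ is finite then $C=T$ and $K=k$, so assume that $k$ is infinite. As $C$ is open in an affine space, $C(k)=\prod_ik_i^\times$ is dense in $C$. The submodules of a $C$-module are therefore its $C(k)$-stable subspaces.

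The multiplication maps $k_i\otimes_k\kb\to\kb$ define characters $\chi_i$ of $C_\kb$, and $\prod_i\chi_i^{\lambda_i}$ restricts to $\lambda$ on $T_\kb$. So for the group $C$ we have $N(\lambda)=\kb$, with $(x_i)\in C(k)$ acting as multiplication by $\prod_ix_i^{\lambda_i}$. The $k$-span of these products is a $k$-subalgebra of $\kb$, hence a field, hence equal to $K$. Thus $K$ is a $C$-submodule of $N(\lambda)$ whose own submodules are ideals of $K$. It is therefore simple, and $K\cong L_C(\lambda)$ by Theorem~\ref{class}.
\end{proof}

\end{document}
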